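\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\E{{\bf E}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\Var{{\rm Var}}
\def\Im{{\rm Im}}
\def\ep{\varepsilon}
\def\be{\begin{equation}}
\def\en{\end{equation}}

\begin{document}

\title{CONVEXITY OF THE RELATIVE ENTROPY \\ IN THE CENTRAL LIMIT THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropic distance to normality of a sum of $n$ i.i.d. random vectors is shown
to be convex in $n$ along every chain of multiples. Together with monotonicity,
this determines, up to closure, all its possible profiles along such a chain.
Convexity at all $n$ is proved for log-concave random variables and in the free
central limit theorem.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $X$ be a random vector in $\R^d$ with mean zero, identity covariance matrix,
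and a density $p$ of finite entropy $h(X) = -\int p \log p\,dx$. For independent
copies $X_1, X_2, \dots$ of $X$, put
$$
S_n = \frac{X_1 + \dots + X_n}{\sqrt{n}}, \qquad D_n = h(Z) - h(S_n),
$$
where $Z$ is standard normal. Thus $D_n$ is the relative entropy of $S_n$ with
respect to $Z$.

By Barron's theorem [Ba], $D_n \to 0$. The question of the rate motivated the
non-uniform local limit theorem of Bobkov, Chistyakov and G\"otze [B-C-G1].
From it they derived in [B-C-G2] that, if $d=1$ and $\E\,|X|^s < \infty$, $s \geq 2$,
\be
D_n = \sum_{1 \leq j \leq (s-2)/2} \frac{c_j}{n^j} + o\big((n \log n)^{-(s-2)/2}\big),
\en
with coefficients determined by the cumulants of $X$.

The expansion (1.1) concerns a fixed distribution and large $n$. One may ask more
generally which sequences $D_n$ can occur at all. The Shannon-Stam inequality [St]
gives $D_n \leq D_k$ whenever $k$ divides $n$, and Artstein, Ball, Barthe and Naor
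[A-B-B-N] proved that the whole sequence is non-increasing. Our first aim is to
show that there is a further restriction, of second order, and that along
a chain of multiples there is no other.

\vskip5mm
{\bf Theorem 1.1.} {\it $a)$ If $k < m < n$, and $k$ divides both $m$ and $n$, then
\be
D_m \, \leq \, \frac{n-m}{n-k}\, D_k + \frac{m-k}{n-k}\, D_n.
\en

$b)$ Let $a(n)$ be a non-negative, non-increasing, convex function on a finite
set $\Lambda$ of positive integers, and let $\eta > 0$. Then, for some $d$ and some
$X$ as above, $|D_n - a(n)| < \eta$ for all $n \in \Lambda$.
}

\vskip5mm
Suppose that each element of $\Lambda$ divides the next one, as in
$\Lambda = \{1,2,4,\dots,2^r\}$. By Theorem 1.1, the closure of the set of all
vectors $(D_n)_{n \in \Lambda}$, taken over all dimensions, is exactly the cone
of non-negative, non-increasing, convex functions on $\Lambda$.

The simplest case of (1.2) is $2D_2 \leq D_1 + D_3$, that is,
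\be
h(X_1+X_2+X_3) + h(X_1) \, \leq \, 2\,h(X_1+X_2) - \frac{d}{2}\,\log \frac{4}{3}.
\en
The triples $(1,2,n)$ and $(1,n,n+1)$ give, for $n \geq 2$,
\be
D_1 - D_n \leq (n-1)\,(D_1 - D_2), \qquad D_n - D_{n+1} \leq \frac{D_1 - D_n}{n-1}.
\en
By part $b)$, both constants are optimal.

Without its last term, (1.3) is a case of the submodularity of the entropy of sums,
due to Kaimanovich and Vershik [K-V] for discrete variables and to Madiman [M] for
densities (see also [K-M]). In our notation submodularity yields
$$
D_{n-1} - 2D_n + D_{n+1} \geq \frac{d}{2}\,\log\Big(1 - \frac{1}{n^2}\Big).
$$
The loss here is proportional to the dimension and is present even for normal $X$.
It is of order $n^{-2}$, whereas (1.1) suggests at most $n^{-3}$ for the left-hand
side. Courtade [C2] found a form of submodularity which is sharp for normal laws,
but it requires one of the summands to be normal.

Lower bounds on the entropy jump $D_1 - D_2$ have long been used to prove
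convergence of $D_n$ and to estimate its rate, cf. [C-S], [B-B-N]. The first
inequality in (1.4) allows one to argue in the opposite direction. For instance,
if $d=1$ and $0 < D_1 \leq 1$, then $D_n \leq C\,\E X^4/n$ with an absolute constant
$C$, by [B-C-G3]. Taking the least $n$ for which this bound is at most $D_1/2$, we get
$$
D_1 - D_2 \geq \frac{D_1^2}{4C\, \E X^4}.
$$

For log-concave distributions on the line, the divisibility condition can be removed.
Convexity then holds for the Fisher information $I(X) = \int (p')^2/p\ dx$ as well.

\vskip5mm
{\bf Theorem 1.2.} {\it Let $d = 1$, and let $X$ have a log-concave density.
Then, for all $n \geq 2$,
\be
2D_n \leq D_{n-1} + D_{n+1},
\en
\be
2I(S_n) \leq I(S_{n-1}) + I(S_{n+1}).
\en
}

\vskip2mm
The closest earlier result known to us is that of Yu [Y]. Using explicit formulas,
he showed that $D_n$ is completely monotone for the gamma and inverse Gaussian
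distributions, and he asked how generally this is true. Theorems 1.1 and 1.2 give
positive answers at the second order. At the third order the general answer is
negative, by Theorem 1.1\,$b)$ applied to the sequence $2,1,0,0$; Section 5 provides
such an example with $d=1$.

We expect (1.5) to hold for every $X$, but in this generality we prove it only
for $n=2$. The obstacle is that (1.6) fails for general $X$, for each $n \geq 2$
(Corollary 5.2). So the usual method, which integrates an inequality for the Fisher
information of sums along the heat flow, is not available.

For this reason Theorem 1.1 is proved differently: we condition on the sum and apply
the Brascamp-Lieb inequality on the resulting hyperplane. This gives an inequality
for summands which need not be identically distributed. Let $X_1,\dots,X_n$ be
independent random vectors in $\R^d$. Given $\lambda_i > 0$ with
$\lambda_1 + \dots + \lambda_n = 1$, write
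$$
S = \sum_{j=1}^n \sqrt{\lambda_j}\, X_j, \qquad
S^{(i)} = \frac{1}{\sqrt{1-\lambda_i}}\, \sum_{j \neq i} \sqrt{\lambda_j}\, X_j.
$$

\vskip2mm
{\bf Theorem 1.3.} {\it Let $n \geq 3$. If all $X_i$ have finite second moments and
finite entropies, then
\be
\sum_{i=1}^n (1-\lambda_i)\, h(S^{(i)}) \, \geq \,
(n-2)\, h(S) + \sum_{i=1}^n \lambda_i\, h(X_i).
\en
Equality holds when the $X_i$ are normal with a common covariance matrix.
}

\vskip5mm
The inequality of [A-B-B-N] (cf. also [M-B]) states that the left-hand side of (1.7)
is at most $(n-1)\,h(S)$. Theorem 1.3 bounds the same quantity from the other side,
again with no loss for normal laws and no dependence on $d$.

Finally, in free probability the convexity holds without any condition on the shape
of the distribution. Let $\mu$ be a compactly supported probability measure on $\R$
with variance one. Denote by $\nu_t$ the image of the free convolution power
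$\mu^{\boxplus t}$, $t \geq 1$, under the map $x \to x/\sqrt{t}$. The free
counterparts of the entropic distance and of the Fisher information are
$$
D^{\boxplus}(\nu) = -\frac{1}{4} - \int\!\!\!\int \log|x-y|\,d\nu(x)\,d\nu(y), \qquad
\Phi(\nu) = \frac{4\pi^2}{3} \int \Big(\frac{d\nu}{dx}\Big)^3 dx,
$$
with $\Phi(\nu) = +\infty$ when $\nu$ has no density.

\vskip5mm
{\bf Theorem 1.4.} {\it The functions $t \to D^{\boxplus}(\nu_t)$ and
$t \to \Phi(\nu_t)$, with values in $[0,+\infty]$, are convex on $[1,\infty)$.
}

\vskip5mm
These functions were known to be non-increasing, by the results of Shlyakhtenko [Sh]
for integer $t$ and of Shlyakhtenko and Tao [S-T] for real $t$.

The material is arranged as follows.

\vskip2mm
{\it Contents}

\vskip1mm
1.\, Introduction.

2.\, Entropy and Fisher information.

3.\, The Brascamp-Lieb inequality for conditional entropies.

4.\, Proof of Theorem 1.3.

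5.\, Normal laws with rare jumps.

6.\, Conditional variances in the log-concave case.

7.\, Free convolution powers. Proof of Theorem 1.4.

8.\, Proof of Theorems 1.1 and 1.2.

\vskip5mm
\section{{\bf Entropy and Fisher Information}}

We collect the standard facts that will be used; see [St], [Ba], [B-C-G4].

Let $X$ have a finite second moment and finite entropy. Then $D(X)$ denotes the
entropy of the normal law with the same covariance matrix as $X$, minus $h(X)$. This
quantity is non-negative, is invariant under invertible affine maps, and is additive
over independent blocks of coordinates. Hence we may write $D_n = D(S_n)$ without
assuming that $X$ is normalized. Since $h(X+Y) \geq h(X)$ for independent summands,
all the sums considered in this paper have finite entropies.

If $X$ is a random variable with variance one, and $Z$ is standard normal and
independent of $X$, de Bruijn's formula states that
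\be
D(X) = \frac{1}{2} \int_0^\infty
\Big(I(X + \sqrt{\sigma} Z) - \frac{1}{1+\sigma}\Big)\,d\sigma.
\en
Its differential form is
$\frac{d}{d\sigma}\, h(X + \sqrt{\sigma} Z) = \frac{1}{2}\, I(X + \sqrt{\sigma} Z)$.
We put $I(X) = +\infty$ if the density is not absolutely continuous. With this
convention,
\be
I(X + \sqrt{\sigma} Z) \to I(X), \quad {\rm as} \ \ \sigma \downarrow 0.
\en

The score function of a random variable $X$ with finite Fisher information is
$\rho_X = p'/p$, so that $I(X) = \E\,\rho_X(X)^2$. If $Y$ is independent of $X$, then
\be
\rho_{X+Y}(X+Y) = \E\,\big(\rho_X(X)\,|\,X+Y\big).
\en

\vskip5mm
\section{{\bf The Brascamp-Lieb Inequality for Conditional Entropies}}

Let $P_1,\dots,P_n$ be the orthogonal projections of a Euclidean space $E$ onto
subspaces $E_1,\dots,E_n$. Assume that, for some $c_i > 0$,
\be
c_1 P_1 + \dots + c_n P_n = {\rm Id}_E.
\en
We need the Brascamp-Lieb inequality [B-L] in its geometric form, which is due to
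Ball for one-dimensional subspaces and to Barthe [Bar] in general.

\vskip5mm
{\bf Proposition 3.1.} {\it Under $(3.1)$, for all probability densities $q_i$ on $E_i$,
$$
\int_E\, \prod_{i=1}^n q_i(P_i x)^{c_i}\,dx \leq 1.
$$
}

\vskip2mm
This inequality is dual to a subadditivity property of entropy; see Carlen and
Cordero-Erausquin [C-C]. We give the short derivation in conditional form, writing
$h(T|S) = h(S,T) - h(S)$.

\vskip5mm
{\bf Corollary 3.2.} {\it Let the random vector $(S,T)$ have a density on
$\R^d \times E$. Assume that the entropies of $S$, of $(S,T)$ and of all $(S,P_i T)$
are finite. Then, under $(3.1)$,
\be
h(T|S) \leq \sum_{i=1}^n c_i\, h(P_i T|S).
\en
}

\vskip2mm
{\bf Proof.} Let $q(\cdot|s)$ and $q_i(\cdot|s)$ be the conditional densities of $T$
and $P_i T$ given $S=s$. Put
$$
\xi = \frac{1}{q(T|S)}\, \prod_{i=1}^n q_i(P_i T|S)^{c_i}.
$$
Proposition 3.1, applied for each fixed $s$, gives $\E\,(\xi|S) \leq 1$.
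By the finiteness of the entropies, the logarithm of every factor of $\xi$ is
integrable. Hence
$$
h(T|S) - \sum_{i=1}^n c_i\, h(P_i T|S) = \E \log \xi \leq \E\,\xi - 1 \leq 0,
$$
which is (3.2).

\vskip5mm
\section{{\bf Proof of Theorem 1.3}}

Once the sum is fixed, the summands satisfy a linear relation, while their entropies
can still be computed by independence. The idea of exploiting this was suggested
by the last step in the proof of Marton's conjecture by Gowers, Green, Manners and Tao
[G-G-M-T], where three variables with zero sum are treated by an entropic
Balog-Szemer\'edi-Gowers lemma. In Euclidean space, Corollary 3.2 can take the place of
that lemma, and it loses nothing on normal laws.

Let $e_1,\dots,e_n$ be the canonical basis of $\R^n$, and let
$u = (\sqrt{\lambda_1},\dots,\sqrt{\lambda_n})$. The orthogonal projection of $e_i$ onto
$u^\perp$ is $e_i - \sqrt{\lambda_i}\, u$, and its length is $\sqrt{1-\lambda_i}$. Thus
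$$
v_i = \frac{e_i - \sqrt{\lambda_i}\, u}{\sqrt{1-\lambda_i}}
$$
are unit vectors in $u^\perp$. For every $x \in u^\perp$,
$$
\sum_{i=1}^n (1-\lambda_i) \left<x,v_i\right>^2 = \sum_{i=1}^n \left<x,e_i\right>^2 = |x|^2.
$$
Therefore (3.1) holds for the spaces $E = u^\perp \otimes \R^d$ and
$E_i = v_i \otimes \R^d$, with $c_i = 1-\lambda_i$.

Regard $(X_1,\dots,X_n)$ as a random vector in $\R^n \otimes \R^d$. Its component along
$u$ is $S$. Let $T$ be its projection onto $E$. Since entropy is invariant under
orthogonal maps,
\be
h(T|S) = \sum_{i=1}^n h(X_i) - h(S).
\en
Identify $E_i$ with $\R^d$. Then $P_i T = (X_i - \sqrt{\lambda_i}\, S)/\sqrt{1-\lambda_i}$,
so that
$$
S = \sqrt{\lambda_i}\, X_i + \sqrt{1-\lambda_i}\ S^{(i)}, \qquad
P_i T = \sqrt{1-\lambda_i}\, X_i - \sqrt{\lambda_i}\ S^{(i)}.
$$
In other words, $(S,P_i T)$ is a rotation of the independent pair $(X_i,S^{(i)})$. Hence
\be
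h(P_i T|S) = h(X_i) + h(S^{(i)}) - h(S).
\en
Insert (4.1) and (4.2) in (3.2). Since $c_1 + \dots + c_n = n-1$, we obtain
$$
\sum_{i=1}^n h(X_i) - h(S) \, \leq \,
\sum_{i=1}^n (1-\lambda_i)\,\big(h(X_i) + h(S^{(i)})\big) - (n-1)\,h(S),
$$
and this is (1.7). If the $X_i$ are normal with a common covariance matrix, all entropies
in (1.7) coincide, and the coefficients on each side add up to $n-1$.
The proof of Theorem 1.3 is complete.

\vskip5mm
\section{{\bf Normal Laws with Rare Jumps}}

We now construct distributions for which $D_n$ is nearly proportional to
$(t-n)_+ = \max\{t-n,0\}$. Normal mixtures with a rare component have served before as
examples of slow convergence [B-C-G2] and of instability in the Shannon-Stam inequality
[C-F-P]. Here we need their exact first-order asymptotics.

\vskip5mm
{\bf Proposition 5.1.} {\it Fix $t>0$. For $0 < \ep < 1$, put $L = \log(1/\ep)$ and
\be
X = Z + \sqrt{2tL}\, B,
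\en
where $Z$ is a standard normal random variable, and $B$ is independent of $Z$ with
$\P\{B=1\} = \ep$, $\P\{B=0\} = 1-\ep$. Then, for each fixed $n$, as $\ep \to 0$,
\be
D_n = \ep L\, \big((t-n)_+ + o(1)\big).
\en
}

\vskip2mm
{\bf Proof.} Put $\theta = \sqrt{2tL/n}$. The density of $S_n$ is
$q = \sum_{k=0}^n \pi_k \varphi_k$, where $\pi_k$ are the binomial probabilities with
parameters $(n,\ep)$, and $\varphi_k$ is the normal density with mean $k\theta$ and
variance one. Since $\Var(S_n) = 1 + 2tL\,\ep(1-\ep)$,
\be
D_n = \frac{1}{2}\,\log \Var(S_n) - M = \ep L\,(t + o(1)) - M,
\en
where
\be
M = h(S_n) - h(Z) = \sum_{k=0}^n \pi_k \int \varphi_k \log \frac{\varphi_k}{q}\,dx.
\en
So it is enough to show that $M = \ep L\,(\min\{t,n\} + o(1))$.

\vskip2mm
{\bf Upper bound.} Since $q \geq \pi_k \varphi_k$, the quantity $M$ does not exceed the
Shannon entropy of the binomial law. The latter is at most $n$ times the entropy of
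$B$, that is, at most $\ep L\,(n + o(1))$. In addition, $M \leq \ep L\,(t + o(1))$,
by (5.3) and $D_n \geq 0$.

\vskip2mm
{\bf Lower bound.} All terms in (5.4) are non-negative, and we keep the one with $k=1$.
Thus
$$
M \geq \pi_1\, \E \log \frac{1}{R}, \qquad R = \frac{q(\theta + Z)}{\varphi_1(\theta + Z)}.
$$
We have
$$
R \leq e^{-\theta^2/2 - \theta Z} + W, \qquad
W = \sum_{k=1}^n \pi_k\, \frac{\varphi_k(\theta + Z)}{\varphi_1(\theta + Z)}.
$$
Fix $0 < c < \min\{1,t/n\}$. Since $\theta^2/2 = tL/n$ and $\theta = O(\sqrt{L})$, the
first term in the bound for $R$ is at most $e^{-cL}$ with probability tending to one.
The same holds for $W$, by Markov's inequality and $\E\, W = 1 - \pi_0 \leq n e^{-L}$.
Moreover, $\E\,(\log R)_+ \leq \E R = 1$. Consequently,
$$
\E \log \frac{1}{R} \geq (cL - \log 2)\,(1 - o(1)) - 1.
$$
Now use $\pi_1 = n\ep\,(1+o(1))$ and let $c$ tend to $\min\{1,t/n\}$. This gives the
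required lower bound, and (5.2) follows.

\vskip5mm
With $t=3$, Proposition 5.1 shows that the second differences of $D_n$ need not
decrease, already on the line. It has one more consequence.

\vskip5mm
{\bf Corollary 5.2.} {\it For each $n \geq 2$, the inequality $(1.6)$ fails for some
mixture of two normal laws with equal variances.
}

\vskip5mm
{\bf Proof.} Take $X$ from (5.1) with $t = n+1$. Let $\delta(\sigma)$ be the value of
$D_{n-1} - 2D_n + D_{n+1}$ for summands distributed as $X + \sqrt{\sigma} Z'$, where $Z'$
is an independent standard normal variable. If (1.6) held for all these summands,
$\delta$ would be non-increasing, by the differential form of (2.1).

Up to a constant factor, $X + \sqrt{\sigma} Z'$ is again of the form (5.1), with
$t/(1+\sigma)$ in place of $t$. For $\sigma = 1/n$ this parameter equals $n$. So (5.2)
gives $\delta(0) = o(\ep L)$ and $\delta(1/n) = \ep L\,(1 + o(1))$. For small $\ep$
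we reach a contradiction.

\vskip5mm
\section{{\bf Conditional Variances in the Log-Concave Case}}

Dembo, Kagan and Shepp [D-K-S] proved that the maximal correlation between two partial
sums of an i.i.d. sequence is attained on linear functions. Courtade [C1] observed that
this implies the monotonicity of $I(S_n)$. To reach convexity, we need the same property
after conditioning on a later sum.

The next lemma combines two known devices. One is the monotonicity of conditional
expectations for log-concave densities, as in Efron [E]. The other is the passage from
a contraction in the Lipschitz seminorm to a spectral bound, cf. [O].

\vskip5mm
{\bf Lemma 6.1.} {\it Let the pair $(U,V)$ have finite second moments and a positive
density of the form $a(u)\,p(v-u)\,b(v)$, where $p$ is log-concave. Assume that, for
all $u$ and $v$, the conditional means exist and
$$
\E\,(U|V=v) = \alpha v + \alpha', \qquad \E\,(V|U=u) = \beta u + \beta'
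$$
with some constants $\alpha,\beta > 0$ and $\alpha',\beta'$. Then, for every Lipschitz
function $f$,
\be
\Var\big(\E\,(f(U)|V)\big) \leq \alpha\beta\, \Var\big(f(U)\big).
\en
}

\vskip2mm
{\bf Proof.} Introduce the operators
$$
(Af)(v) = \E\,(f(U)|V=v), \qquad (A^*g)(u) = \E\,(g(V)|U=u).
$$
If $v < v'$, the ratio $p(v'-u)/p(v-u)$ is non-decreasing in $u$, by log-concavity.
Hence the conditional law of $U$ increases stochastically with $v$, and $A$ maps
non-decreasing Lipschitz functions to non-decreasing functions. If $f$ has Lipschitz
seminorm $K$, both functions $Ku \pm f(u)$ are non-decreasing. So are then
$K\alpha v \pm (Af)(v)$, which means that
$$
\|Af\|_{\rm Lip} \leq \alpha\, \|f\|_{\rm Lip}.
$$
For $u<u'$, the ratio $p(v-u')/p(v-u)$ is non-decreasing in $v$. The same argument gives
$\|A^*g\|_{\rm Lip} \leq \beta\, \|g\|_{\rm Lip}$.

The operator $A^*A$ is self-adjoint and non-negative in the $L^2$-space of the law of $U$,
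and it preserves means. We may assume that $\E f(U) = 0$ and $\E f(U)^2 = 1$. The left-hand
side of (6.1) is then $\left<f,A^*Af\right>$. The function $(A^*A)^j f$ has mean zero and
Lipschitz seminorm at most $K(\alpha\beta)^j$. By Jensen's inequality for the spectral
measure of $f$, for all $j \geq 1$,
$$
\left<f,A^*Af\right>^j \leq \left<f,(A^*A)^j f\right> \leq \|(A^*A)^j f\|_2 \leq
K (\alpha\beta)^j \sqrt{\Var(U)}.
$$
Taking the $j$-th root and letting $j \to \infty$, we get (6.1).

\vskip5mm
{\bf Proposition 6.2.} {\it Let $X$ be the sum of a log-concave random variable and an
independent normal variable with variance $\sigma > 0$. Then $(1.6)$ holds for all
$n \geq 2$.
}

\vskip5mm
{\bf Proof.} Let $p_k$, $\rho_k$ and $I_k$ denote the density, the score function and the
Fisher information of $Y_k = X_1 + \dots + X_k$. Thus $p_1 = p$ and $I(S_k) = kI_k$.
Each $p_k$ is positive, smooth, bounded and log-concave. Since $Y_k$ has a normal
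component of variance $k\sigma$, the function $p_k(x)\,e^{x^2/(2k\sigma)}$ is a mixture of
exponentials and is therefore log-convex. Hence $-\frac{1}{k\sigma} \leq \rho_k' \leq 0$,
so $\rho_k$ is Lipschitz.

Fix $s \in \R$. Given $Y_{n+1} = s$, the pair $(U,V) = (Y_{n-1},Y_n)$ has a density
proportional to
$$
p_{n-1}(u)\,p(v-u)\,p(s-v).
$$
Its second moments are finite, because $p$ is bounded. The conditional law of $U$ given
$V=v$ is that of $Y_{n-1}$ given $Y_n = v$. The conditional law of $V$ given $U=u$ is
symmetric about $(u+s)/2$. Using also the exchangeability of the summands, we find
$$
\E\,(U|V=v) = \frac{n-1}{n}\,v, \qquad \E\,(V|U=u) = \frac{u+s}{2}.
$$
By (2.3), $A\rho_{n-1} = \rho_n$. So Lemma 6.1 with $f = \rho_{n-1}$ yields
$$
\Var\big(\rho_n(Y_n)\,|\,Y_{n+1} = s\big) \leq \frac{n-1}{2n}\,
\Var\big(\rho_{n-1}(Y_{n-1})\,|\,Y_{n+1} = s\big).
$$
Again by (2.3), both scores have the conditional mean $\rho_{n+1}(s)$. Averaging over $s$,
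we obtain
$$
I_n - I_{n+1} \leq \frac{n-1}{2n}\,(I_{n-1} - I_{n+1}).
$$
This is the same as $2nI_n \leq (n-1)\,I_{n-1} + (n+1)\,I_{n+1}$, which is (1.6).

\vskip5mm
\section{{\bf Free Convolution Powers. Proof of Theorem 1.4}}

Let $\mu$ be a compactly supported probability measure on $\R$, of arbitrary variance.
The powers $\mu_t = \mu^{\boxplus t}$ exist for all $t \geq 1$, and their supports are
bounded locally uniformly in $t$, by [N-S]. Denote by
$G_t(z) = \int (z-x)^{-1}\,d\mu_t(x)$ their Cauchy transforms on the upper half-plane $\C^+$.

By the subordination theorem of Belinschi and Bercovici [B-B], there are analytic maps
$\omega_t: \C^+ \to \C^+$ such that
\be
G_t(z) = G_1(\omega_t(z)), \qquad t\,\omega_t(z) - \frac{t-1}{G_1(\omega_t(z))} = z.
\en
The point $\omega_t(z)$ is a fixed point of the map
$\omega \to z/t + (1 - 1/t)/G_1(\omega)$, which sends $\C^+$ into a smaller half-plane.
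It is therefore unique, by the Schwarz lemma. Differentiation of (7.1) in $z$ shows that
the implicit function theorem applies. Hence $G_t(z)$ is smooth in $(t,z)$, and
differentiation in $t$ gives
\be
t\,\frac{\partial G_t}{\partial t} + \Big(z - \frac{1}{G_t}\Big)\,
\frac{\partial G_t}{\partial z} = 0.
\en

In [S-T] this Burgers equation is used to compute the first derivative of the free Fisher
information. We compute the second one. To avoid singularities on the real axis, fix
$\ep > 0$ and put
$$
g = g(t,x) = G_t(x + i\ep t) = r e^{-i\theta}, \qquad y = -\Im\, g = r \sin\theta,
$$
where $r>0$ and $0 < \theta < \pi$. Write $\partial = t\,\frac{\partial}{\partial t}$, and
let a prime denote the derivative in $x$. Since the shift is proportional to $t$, it leaves
(7.2) unchanged:
\be
\partial g = -(x - 1/g)\,g'.
\en
As $|x| \to \infty$, we have $g = 1/x + O(x^{-2})$, $g' = O(x^{-2})$, $g'' = O(|x|^{-3})$ and
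$y = O(x^{-2})$, locally uniformly in $t$. Together with (7.3), these bounds justify all
differentiations under the integral sign and all integrations by parts below.
Introduce the integrals over the real line
$$
Q = \int y^3\,dx, \qquad P = -\int y^2\,\theta'\,dx, \qquad
M = \int \frac{y^3}{r^2}\,\Big|\frac{g'}{g}\Big|^2 dx.
$$

\vskip2mm
{\bf Lemma 7.1.} {\it For all $t > 1$,
\be
\partial Q = Q - 3P, \qquad \partial P = -2M, \qquad P^2 \leq \frac{4}{3}\,MQ.
\en
}

\vskip2mm
{\bf Proof.} The imaginary part of (7.3) reads $\partial y = -xy' + \theta'$. Multiplying by
$3y^2$ and integrating by parts, we get the first equality.

Next, let $\ell = \log g = \kappa - i\theta$, where $\kappa = \log r$. Integrating by parts
and using $y^2 = e^{2\kappa} \sin^2\theta$, we have
$$
\partial P = -\int \big(\theta'\,\partial(y^2) - (y^2)'\,\partial\theta\big)\,dx =
-2 \int y^2\,\big(\theta'\,\partial\kappa - \kappa'\,\partial\theta\big)\,dx.
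$$
By (7.3), $\partial\ell = -(x - 1/g)\,\ell'$. Therefore
$$
\theta'\,\partial\kappa - \kappa'\,\partial\theta =
\Im\,\big(\overline{\ell'}\ \partial\ell\big) = |\ell'|^2\ \Im\,\frac{1}{g} =
\frac{y}{r^2}\,|\ell'|^2,
$$
which gives the second equality.

Finally, $\int g^3\,dx = 0$ by Cauchy's theorem. Since $\Im\,(g^3) = 4y^3 - 3yr^2$, it follows
that $\int y r^2\,dx = \frac{4}{3}\,Q$. By the Cauchy-Schwarz inequality and
$|\theta'| \leq |\ell'|$,
$$
P^2 \leq \int \frac{y^3}{r^2}\,(\theta')^2\,dx \int y r^2\,dx \leq \frac{4}{3}\,MQ.
$$
This proves the lemma.

\vskip5mm
{\bf Proof of Theorem 1.4.} By (7.4),
$$
t\,\frac{d^2}{dt^2}\,(tQ) = \partial^2 Q + \partial Q = 2Q - 6P + 6M \geq
2Q - 6P + \frac{9P^2}{2Q} = \frac{(2Q - 3P)^2}{2Q}.
$$
Thus $tQ$ is convex on $[1,\infty)$. The function $y/\pi$ is the Poisson integral of $\mu_t$
at the height $\ep t$. So, as $\ep \downarrow 0$, the quantity $\frac{4}{3\pi}\,tQ$ increases
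to $t\,\Phi(\mu_t) = \Phi(\nu_t)$, whether or not this limit is finite. Hence $\Phi(\nu_t)$ is
convex in $t$.

Now let $\mu$ have variance one, and let $w_\sigma$ be the semicircular law with variance
$\sigma$. Voiculescu's analogue [V] of (2.1) states that
$$
D^{\boxplus}(\nu_t) = \frac{1}{2} \int_0^\infty
\Big(\Phi(\nu_t \boxplus w_\sigma) - \frac{1}{1+\sigma}\Big)\,d\sigma,
$$
where the integrand is non-negative. The measures $\nu_t \boxplus w_\sigma$ are the normalized
powers of $\mu \boxplus w_\sigma$. By the first part of the proof, the integrand is convex in
$t$ for each $\sigma$. So is the integral, and Theorem 1.4 follows.

\vskip5mm
\section{{\bf Proof of Theorems 1.1 and 1.2}}

{\bf Proof of Theorem 1.1\,$a)$.} Apply Theorem 1.3 to $j \geq 3$ independent copies of $X$
with $\lambda_i = 1/j$. It gives $(j-1)\,D_{j-1} \leq (j-2)\,D_j + D_1$, or equivalently,
$$
\frac{D_1 - D_j}{j-1} \leq \frac{D_1 - D_{j-1}}{j-2}.
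$$
Thus $(D_1 - D_j)/(j-1)$ is non-increasing in $j \geq 2$. The normalized sum of $j$
independent copies of $S_k$ is distributed as $S_{jk}$. Hence, replacing $X$ by $S_k$ and
comparing $j = m/k$ with $j = n/k$, we get
$$
\frac{D_k - D_n}{n-k} \leq \frac{D_k - D_m}{m-k}.
$$
This is (1.2).

\vskip5mm
{\bf Proof of Theorem 1.1\,$b)$.} Let $\mathcal K$ be the closure of the set of all vectors
$(D_n)_{n \in \Lambda}$. Since $D$ is additive over independent blocks of coordinates,
$\mathcal K$ is closed under addition. It also contains the zero vector.

Given $c,t>0$, take a random vector with $[c/(\ep L)]$ independent coordinates, each
distributed as in (5.1), and normalize it. Letting $\ep \to 0$ in Proposition 5.1, we see that
the function $c\,(t-n)_+$ belongs to $\mathcal K$. So do all non-negative constants, since
$(t-n)_+/t \to 1$ as $t \to \infty$.

Write $\Lambda = \{n_1 < \dots < n_r\}$, and put
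$$
b_j = \frac{a(n_{j-1}) - a(n_j)}{n_j - n_{j-1}} \quad (2 \leq j \leq r), \qquad b_{r+1} = 0.
$$
By the assumptions on $a$, the sequence $b_j$ is non-increasing. Moreover,
$$
a(n) = a(n_r) + \sum_{j=2}^r (b_j - b_{j+1})\,(n_j - n)_+, \qquad n \in \Lambda.
$$
Hence $a \in \mathcal K$, as required.

\vskip5mm
{\bf Proof of Theorem 1.2.} The normalized sum of $n$ independent copies of
$X + \sqrt{\sigma} Z$ is distributed as $S_n + \sqrt{\sigma} Z$. By Proposition 6.2,
for all $\sigma>0$,
$$
2\,I(S_n + \sqrt{\sigma} Z) \leq I(S_{n-1} + \sqrt{\sigma} Z) + I(S_{n+1} + \sqrt{\sigma} Z).
$$
Letting $\sigma \downarrow 0$ and using (2.2), we obtain (1.6). Integrating over $\sigma$
according to (2.1), we obtain (1.5). This completes the proof of both theorems.

\vskip5mm
{\bf Remark.} The expansion (1.1) gives further evidence for (1.5) in the case left open.
Let $d=1$, and let $X$ be non-normal with finite moments of all orders. If $\gamma_k$ is its
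first non-zero cumulant of order $k \geq 3$, then by [B-C-G2] the expansion begins with
$\frac{\gamma_k^2}{2\,k!}\,n^{-(k-2)}$ and may be continued with a remainder $o(n^{-k})$.
Taking second differences, we conclude that (1.5) holds for all sufficiently large $n$.

\end{document}
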